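\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\proof}{\noindent\emph{Proof.}\ \ }
\newcommand{\qed}{~~$\Box$}
\newcommand{\PP}{{\cal P}}

\title{{\bf The one-dimensional Euclidean domain:\\ Infinitely many obstructions from tie-breaking}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, Pruhs and Woeginger that no finite list of
forbidden substructures describes the one-dimensional Euclidean preference profiles.
For every $n\ge3$ we construct a non-Euclidean profile with $n$ voters and $2n$ alternatives
that becomes Euclidean as soon as any voter or any alternative is removed.
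\end{abstract}

\section{Introduction}
In the simplest spatial model of voting, voters and alternatives are points on a line, and
each voter ranks the alternatives from the nearest to the farthest.
The profiles that arise in this way are called \emph{one-dimensional Euclidean}.
The model appears in economics in the work of Hotelling~\cite{Hotelling}, and in psychology
in the unfolding theory of Coombs~\cite{Coombs}.
It has two well-known ordinal relaxations.
\begin{itemize}
\item
In a \emph{single-peaked} profile (Black~\cite{Black}), the alternatives can be lined up so
that the preferences of each voter have only one local maximum.
\item
In a \emph{single-crossing} profile (Mirrlees~\cite{Mirrlees}; Roberts~\cite{Roberts}), the
voters can be lined up so that their opinion on each pair of alternatives changes at most once.
\end{itemize}

\paragraph{Obstructions.}
Each of the two relaxations is described by finitely many forbidden substructures, or
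\emph{obstructions}; see Ballester \& Haeringer~\cite{BaHa} and
Bredereck, Chen \& Woeginger~\cite{BrChWo}.
Chen, Pruhs \& Woeginger~\cite{CPW} proved that the one-dimensional Euclidean domain has no
such description.
For every $k\ge2$ they exhibit a non-Euclidean profile with $2k$ voters and $4k$ alternatives
in which any $2k-1$ voters form a Euclidean profile.
Most of their work goes into the latter property.
The required embeddings are defined recursively, and are verified through five technical
lemmas and a long case analysis; the arXiv version leaves the values $k\le4$ to a separate
check by computer or by hand.
We are not aware of a simpler proof in the literature.

Peters~\cite{Peters} rules out finite characterizations in all dimensions $d\ge2$ by means of
pseudoline arrangements, an approach that does not cover the line.
Chen \& Grottke~\cite{ChGr} show that a single-peaked and single-crossing profile needs at
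least three voters and six alternatives in order to be non-Euclidean.
They also report a construction by Chen~\cite[Chapter~4.11]{Chen} of many such profiles with
$n$ voters and $2n$ alternatives.
Elkind, Lackner \& Peters~\cite{ELP} survey the area.

\paragraph{Scope and contribution of this paper.}
We prove the theorem of~\cite{CPW} in full, with a different family of profiles.
The simplification comes from choosing the embedding first and reading the profile off it.
We place the alternatives on two translates of the set $\{2,4,\ldots,2^n\}$, and we place the
voters between the translates so that each of them faces exactly two ties.
Breaking these ties in a cyclic pattern yields a non-Euclidean profile.
Without one of the voters the cycle becomes a path, and then a small displacement of the
alternatives breaks all remaining ties in the desired way.
No other comparison needs to be examined, as a small displacement preserves strict inequalities.
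The argument also gives a little more than is stated in~\cite{CPW}: the number of voters may
be odd, and the profiles are minimal with respect to the alternatives as well.

Two of the underlying ideas are borrowed.
Refuting Euclideanness by a cyclic chain of inequalities between lengths, one inequality per
voter, is the method of~\cite{CPW}.
The general strategy of altering a numerical configuration at its few coincidences, and of
representing the substructures by perturbation, is classical in measurement theory:
Scott \& Suppes~\cite{ScSu} use it to show that comparisons of differences cannot be
axiomatized by a universal sentence.
Our proofs do not invoke any result from the literature.

\paragraph{Organization of the paper.}
Section~\ref{sec:defi} fixes the notation and Section~\ref{sec:main} states the results.
The profiles are built in Section~\ref{sec:profile}, shown to be non-Euclidean in
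Section~\ref{sec:non}, and shown to be minimal in Section~\ref{sec:rep}.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Definitions and notations}
\label{sec:defi}
A \emph{profile} consists of finitely many alternatives and of voters $v_1,\ldots,v_n$, where
$v_i$ holds a strict linear order $\succ_i$ on the alternatives; we read $x\succ_i y$ as
``$v_i$ prefers $x$ to $y$''.
An \emph{embedding} $(E,F)$ puts each alternative $x$ at a real number $E[x]$ and each voter
$v_i$ at a real number $F[i]$.
It \emph{represents} voter $v_i$ if all alternatives $x,y$ satisfy
\[ x\succ_i y \quad\Longleftrightarrow\quad |E[x]-F[i]|~<~|E[y]-F[i]|. \]
An embedding that represents all voters is a \emph{Euclidean representation}, and a profile
that has one is \emph{one-dimensional Euclidean} (or \emph{Euclidean}, for short).
Since preferences are strict, a Euclidean representation puts distinct alternatives at
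distinct points.

An \emph{obstruction} is a pattern that prescribes some or all of the comparisons of finitely
many voters among finitely many alternatives.
A profile \emph{contains} the obstruction if some of its voters and alternatives match the
pattern.
A set of obstructions \emph{characterizes} the class of profiles that contain none of them.

We need only two facts about the line.

\begin{proposition}
\label{pr:line}
Every Euclidean representation $(E,F)$ has the following properties.
\begin{itemize}
\itemsep=0ex
\item[(i)] Let $E[x]<E[y]$. If $x\succ_i y$ then $2F[i]<E[x]+E[y]$, and if $y\succ_i x$ then
$2F[i]>E[x]+E[y]$.
\item[(ii)] If some voter prefers both $x$ and $y$ to $z$, then $E[x]$ and $E[y]$ lie on the
same side of $E[z]$.
\end{itemize}
\end{proposition}
\proof
For (i), a voter lies on the same side of the midpoint as the alternative nearer to her.
For (ii), every point that is nearer to the voter than $E[z]$ lies on her side of $E[z]$.
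\qed

\section{Statement of the main results}
\label{sec:main}
For $n=2k$, parts (a) and (b) of our first theorem are precisely Theorem~3.1 in the arXiv
version of~\cite{CPW}.
Part (c) is a supplement on which nothing else depends.

\begin{theorem}
\label{th:1}
For every $n\ge3$ there is a profile $\PP_n$ with $n$ voters and $2n$ alternatives such that
\begin{itemize}
\itemsep=0ex
\item[(a)] $\PP_n$ is not one-dimensional Euclidean;
\item[(b)] $\PP_n$ becomes one-dimensional Euclidean when any one voter is deleted;
\item[(c)] $\PP_n$ becomes one-dimensional Euclidean when any one alternative is deleted.
\end{itemize}
\end{theorem}

The three parts are proved in Lemmas~\ref{le:a}, \ref{le:b} and~\ref{le:c}.
The second main result of~\cite{CPW} follows from the first in the same way as it does there.

\begin{theorem}
\label{th:2}
No finite set of obstructions characterizes the one-dimensional Euclidean profiles.
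\end{theorem}
\proof
Given such a set, choose $n\ge3$ larger than the number of voters in each of its members.
By (a), some member occurs in $\PP_n$.
This occurrence misses a voter, and hence survives her deletion.
By (b) we obtain a Euclidean profile that contains an obstruction, which is impossible.
\qed

\section{Definition of the profiles}
\label{sec:profile}
Fix $n\ge3$.
All indices range over $1,\ldots,n$, and $i^+$ denotes the cyclic successor of $i$; thus
$i^+=i+1$ for $i<n$, and $n^+=1$.
The alternatives are $a_1,\ldots,a_n$ and $b_1,\ldots,b_n$.
We start from the \emph{base embedding}
\[ E_0[a_j]~=~2^j-2^n, \qquad E_0[b_j]~=~2^j+2^n, \qquad
   F_0[i]~=~\tfrac12\bigl(2^i+2^{i^+}\bigr). \]
All these positions are integers.
As $0<F_0[i]<2^n$, every voter $v_i$ satisfies
\begin{equation}
\label{eq:base}
E_0[a_1]<\cdots<E_0[a_n] ~<~ F_0[i] ~<~ E_0[b_1]<\cdots<E_0[b_n].
\end{equation}
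A \emph{tie} of $v_i$ is a pair of alternatives at the same distance from her in the base
embedding.
By \eqref{eq:base}, the ties of $v_i$ are the pairs $\{a_p,b_q\}$ with midpoint $F_0[i]$, that
is, with $2^p+2^q=2^i+2^{i^+}$.
Since $i\ne i^+$ and binary expansions are unique, this equation means $\{p,q\}=\{i,i^+\}$.
Hence $v_i$ has exactly two ties, namely $\{a_i,b_{i^+}\}$ and $\{b_i,a_{i^+}\}$.

In the profile $\PP_n$, \emph{voter $v_i$ ranks the alternatives by increasing distance in the
base embedding, and she breaks both ties in favor of the alternative with index $i$:}
\begin{equation}
\label{eq:ties}
a_i\succ_i b_{i^+} \qquad\mbox{and}\qquad b_i\succ_i a_{i^+}.
\end{equation}
By \eqref{eq:base}, all voters agree on
\begin{equation}
\label{eq:common}
a_n\succ\cdots\succ a_2\succ a_1 \qquad\mbox{and}\qquad b_1\succ b_2\succ\cdots\succ b_n.
\end{equation}

\begin{example}
For $n=4$, the base embedding puts $a_1,\ldots,a_4$ at $-14,-12,-8,0$, it puts
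$b_1,\ldots,b_4$ at $18,20,24,32$, and it puts $v_1,\ldots,v_4$ at $3,6,12,9$.
Here are the resulting rankings, best alternative first, with the broken ties underlined.
\[
\begin{array}{ll}
v_1: & a_4~~a_3~~\underline{b_1~~a_2}~~\underline{a_1~~b_2}~~b_3~~b_4\\[0.8ex]
v_2: & a_4~~b_1~~\underline{b_2~~a_3}~~\underline{a_2~~b_3}~~a_1~~b_4\\[0.8ex]
v_3: & b_1~~b_2~~\underline{b_3~~a_4}~~\underline{a_3~~b_4}~~a_2~~a_1\\[0.8ex]
v_4: & \underline{a_4~~b_1}~~b_2~~b_3~~a_3~~a_2~~\underline{b_4~~a_1}
\end{array}
\]
\end{example}

\section{The profiles have no Euclidean representation}
\label{sec:non}
This section proves part (a) of Theorem~\ref{th:1}, using nothing about $\PP_n$ beyond
\eqref{eq:ties} and \eqref{eq:common}.

\begin{lemma}
\label{le:a}
No embedding represents all voters of $\PP_n$.
\end{lemma}
\proof
Suppose that $(E,F)$ does.
We first show that, up to reflection, every $a_p$ lies to the left of every $b_q$.
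For this we apply Proposition~\ref{pr:line}(ii) to three voters.
\begin{itemize}
\item
Voter $v_n$ prefers $b_n$ to $a_1$, so by \eqref{eq:common} she ranks $a_1$ last.
Hence all other alternatives lie on one side of $a_1$.
Reflecting the line if necessary, we assume that $a_1$ is the leftmost alternative.
\item
Voter $v_1$ has $a_n\succ\cdots\succ a_1\succ b_2\succ\cdots\succ b_n$.
Hence for $q\ge2$, every $a_p$ lies on the same side of $b_q$ as $a_1$, that is, to the left
of $b_q$.
\item
Voter $v_{n-1}$ has $b_1\succ\cdots\succ b_{n-1}\succ a_n\succ\cdots\succ a_1$, where $n-1\ge2$.
Hence $b_1$ lies on the same side of every $a_p$ as $b_2$, that is, to the right of $a_p$.
\end{itemize}
Now \eqref{eq:ties} and Proposition~\ref{pr:line}(i) give, for every $i$,
\[ E[a_{i^+}]+E[b_i] ~<~ 2F[i] ~<~ E[a_i]+E[b_{i^+}]. \]
The lengths $\ell_i=E[b_i]-E[a_i]$ therefore satisfy $\ell_i<\ell_{i^+}$ for every $i$, and we
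reach the contradiction $\ell_1<\ell_2<\cdots<\ell_n<\ell_1$.
\qed

\section{The Euclidean representations and their correctness}
\label{sec:rep}
This section proves parts (b) and (c) of Theorem~\ref{th:1}.
Fix an index $s$, and set
\[ \varepsilon_j ~=~ \frac{(j-s-1)\bmod n}{n}. \]
These numbers lie in $[0,1)$ and increase along the cycle from $s^+$ to $s$, so that
$\varepsilon_i<\varepsilon_{i^+}$ for all $i\ne s$.
We push the two alternatives with index $j$ outwards by $\varepsilon_j$:
\[ E_s[a_j]~=~E_0[a_j]-\varepsilon_j, \qquad E_s[b_j]~=~E_0[b_j]+\varepsilon_j. \]
The voters stay where they are.

\begin{lemma}
\label{le:b}
The embedding $(E_s,F_0)$ represents every voter $v_i$ with $i\ne s$.
\end{lemma}
\proof
By \eqref{eq:base}, the distances from $v_i$ to $a_j$ and to $b_j$ both grow by exactly
$\varepsilon_j$.
The base distances are integers and $0\le\varepsilon_j<1$, so unequal distances keep their
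order.
Each tie of $v_i$ consists of one alternative with index $i$ and one with index $i^+$.
As $\varepsilon_i<\varepsilon_{i^+}$, the one with index $i$ is now strictly nearer, in
agreement with \eqref{eq:ties}.
\qed

\bigskip
This settles part (b), and so both theorems of~\cite{CPW} are proved.
The same embedding $E_s$ also yields the supplement (c).

\begin{lemma}
\label{le:c}
Deleting $a_s$ or $b_s$ from $\PP_n$ leaves a Euclidean profile.
\end{lemma}
\proof
We use $(E_s,F_0)$, except that $v_s$ moves by $\frac12$: to the right if $a_s$ is deleted,
and to the left if $b_s$ is deleted.
Lemma~\ref{le:b} takes care of all other voters.
Compared to the base embedding, each distance from $v_s$ changes by an amount in
$[-\frac12,\frac32)$.
All values of $E_0$ are even, so her base distances all have the same parity.
Unequal ones thus differ by at least $2$, and they keep their order.
Only one of her two ties remains, and she has moved towards its member with index $s$.
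Her distance to that member changes by $\varepsilon_s-\frac12<\frac12$, while her distance to
the other member grows by $\varepsilon_{s^+}+\frac12=\frac12$.
So this tie is broken as in \eqref{eq:ties}.
\qed

\section{Conclusions}
\label{sec:conclusion}
Arbitrarily large minimal obstructions to one-dimensional Euclideanness can be obtained from
points on a line by breaking just two ties per voter.
As in~\cite{CPW}, the two ordinal relaxations do not detect these obstructions.
Indeed, by \eqref{eq:common} the profile $\PP_n$ is single-peaked along
$a_1,\ldots,a_n,b_1,\ldots,b_n$.
It is single-crossing along the left-to-right order of the points $F_0[i]$, since these points
are distinct and so at most one voter sits at the midpoint of any pair of alternatives.

The problem of listing all obstructions that are minimal with respect to both voters and
alternatives was raised in~\cite{CPW}; see also~\cite{ELP}.
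Theorem~\ref{th:1} contributes one explicit entry to that list for every number $n\ge3$ of
voters.
We do not know the complete list.

\begin{thebibliography}{99}

\bibitem{BaHa}
{\sc M.A. Ballester and G. Haeringer} (2011).
A characterization of the single-peaked domain.
\emph{Social Choice and Welfare 36}, 305--322.

\bibitem{Black}
{\sc D. Black} (1948).
On the rationale of group decision-making.
\emph{Journal of Political Economy 56}, 23--34.

\bibitem{BrChWo}
{\sc R. Bredereck, J. Chen, and G.J. Woeginger} (2013).
A characterization of the single-crossing domain.
\emph{Social Choice and Welfare 41}, 989--998.

\bibitem{Chen}
{\sc J. Chen} (2016).
\emph{Exploiting Structure in Computationally Hard Voting Problems}.
PhD thesis, TU Berlin. Cited here as reported in~\cite{ChGr}.

\bibitem{ChGr}
{\sc J. Chen and S. Grottke} (2021).
Small one-dimensional Euclidean preference profiles.
\emph{Social Choice and Welfare 57}, 117--144. arXiv:1810.06461.

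\bibitem{CPW}
{\sc J. Chen, K.R. Pruhs, and G.J. Woeginger} (2017).
The one-dimensional Euclidean domain: Finitely many obstructions are not enough.
\emph{Social Choice and Welfare 48}, 409--432. arXiv:1506.03838.

\bibitem{Coombs}
{\sc C.H. Coombs} (1964).
\emph{A Theory of Data}.
John Wiley and Sons, New York.

\bibitem{ELP}
{\sc E. Elkind, M. Lackner, and D. Peters} (2022).
Preference restrictions in computational social choice: A survey.
arXiv:2205.09092.

\bibitem{Hotelling}
{\sc H. Hotelling} (1929).
Stability in competition.
\emph{Economic Journal 39}, 41--57.

\bibitem{Mirrlees}
{\sc J.A. Mirrlees} (1971).
An exploration in the theory of optimum income taxation.
\emph{Review of Economic Studies 38}, 175--208.

\bibitem{Peters}
{\sc D. Peters} (2017).
Recognising multidimensional Euclidean preferences.
In \emph{Proceedings of the 31st AAAI Conference on Artificial Intelligence}.
arXiv:1602.08109.

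\bibitem{Roberts}
{\sc K.W.S. Roberts} (1977).
Voting over income tax schedules.
\emph{Journal of Public Economics 8}, 329--340.

\bibitem{ScSu}
{\sc D. Scott and P. Suppes} (1958).
Foundational aspects of theories of measurement.
\emph{Journal of Symbolic Logic 23}, 113--128.

\end{thebibliography}
\end{document}
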